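\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hD}{{\widehat{D}}}
\newcommand{\hF}{{\widehat{F}}}
\newcommand{\hH}{{\widehat{H}}}
\newcommand{\hI}{{\widehat{I}}}
\newcommand{\hX}{{\widehat{X}}}
\newcommand{\hPi}{{\widehat{\Pi}}}
\newcommand{\hf}{{\widehat{f}}}
\newcommand{\hg}{{\widehat{g}}}
\newcommand{\hmu}{{\widehat{\mu}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\by}{{\mathbf{y}}}
\newcommand{\bz}{{\mathbf{z}}}
\newcommand{\thr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Statistical stability of tent map attractors]{A short proof of
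statistical stability for tent map attractors in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland, de Carvalho and Hall showed that the natural extensions of the core
tent maps are the global attractors of a continuous family of disk
homeomorphisms which is statistically stable relative to a weakly continuous
family of background Oxtoby-Ulam measures.

We give a short proof, based on one compactness argument and one explicit
piecewise affine map of the plane. No background measures have to be
constructed: Lebesgue measure serves for every parameter.

The same argument applies to the original disk homeomorphisms of these authors,
with Oxtoby-Ulam backgrounds, and gives weak continuity for their family of
sphere homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Barge and Martin~\cite{BM} used a theorem of Brown~\cite{brown} to realize the
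natural extension of any interval map as a global attractor in the plane.
Boyland, de Carvalho and Hall~\cite{family} made the construction continuous in
a parameter. For the core tent maps $f_t\colon I\to I$ of slopes $t\in(1,2]$,
the outcome is a continuous family of disk homeomorphisms $\Phi_t$, whose
attractors $\Lambda_t$ are copies of the inverse limits $\varprojlim(I,f_t)$.

A family of maps is \emph{statistically stable} if it has physical measures
which depend weakly continuously on the parameter. Alves and
Pumari\~no~\cite{AP} established this for the tent maps, whose physical
measures are their absolutely continuous invariant measures (acims) $\mu_t$.
In~\cite{stab}, Boyland, de Carvalho and Hall passed from this result to the
corresponding one for the induced measures $\nu_t$ on the attractors. Their
proof has three stages. Weak continuity is checked on a class of continuity
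sets built from tilted rectangles. Regular points are lifted to the inverse
limit with a theorem of Kennedy, Raines and Stockman~\cite{KRS}. Finally, the
complement of each attractor is parameterized by an annulus, which provides an
Oxtoby-Ulam measure to stand in for Lebesgue measure.

We give a simpler proof of their theorem \cite[Theorem~1.1]{stab}. The last
sentence of the following statement is an addition to it.

\begin{theorem}\label{introthm}
There is a continuous family $\{\Phi_t\}_{t\in(1,2]}$ of homeomorphisms of the
closed disk, with global attractors $\Lambda_t$ which are continuous in the
Hausdorff metric, such that $\Phi_t|_{\Lambda_t}$ is topologically conjugate to
the natural extension $\hf_t$. In particular, $\Lambda_t$ is transitive
whenever $f_t$ is.\footnote{That is, for $t\ge\sqrt2$ (see for
example~\cite{BB}). This restriction is not written in~\cite{stab}, but it is
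necessary, because $f_t$ is a factor of $\Phi_t|_{\Lambda_t}$.}

The ergodic $\Phi_t$-invariant measures $\nu_t$ which the acims $\mu_t$ induce
on the attractors depend weakly continuously on~$t$, and are physical relative
to a weakly continuous family of Oxtoby-Ulam measures~$\rho_t$. In fact, every
$\rho_t$ can be taken to be normalized Lebesgue measure.
\end{theorem}

The first two stages of the original proof are replaced by
Lemma~\ref{lem:limit}. This is a slight variant of the familiar compactness
argument which shows that a map and its natural extension have homeomorphic
spaces of invariant measures. The third stage is no longer needed. We carry out
the Barge-Martin construction with an explicit degenerate map of H\'enon-Lozi
type, and find a square, independent of~$t$, in which Lebesgue almost every
point is regular for~$\nu_t$. In \cite[Section~6.4]{stab} a Lebesgue background
is obtained only after conjugacies which are not known to be continuous in~$t$.

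Apart from textbook material, the only results quoted in the proof concern the
interval maps $f_t$, and are stated in Section~\ref{sec:tent}. In particular we
also prove the first paragraph of the theorem, which \cite{stab} takes
from~\cite{family}.

Several of the ideas are borrowed. Lemma~\ref{lem:brown} is Brown's theorem
with its usual inductive proof (see also Ancel~\cite{ancel}), and the use of a
fat map to handle the parameter comes from~\cite{family}. Looking for regular
points in a region which is mapped into $I$ in one step is the method
of~\cite{stab}. The closest later work is that of \v{C}in\v{c} and
Oprocha~\cite{CO}, who also work inside the proof of Brown's theorem in order
to control the measure of basins. They combine it with the Oxtoby-Ulam
technique to obtain a statistically stable family of pseudo-arc attractors.

The last section, which is not needed for Theorem~\ref{introthm}, treats the
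particular disk homeomorphisms used in~\cite{stab} and the sphere
homeomorphisms of~\cite{prime}.

\section{Preliminaries}

\subsection{Measures}
All measures are Borel probability measures, and they converge in the weak
topology unless we say otherwise. A measure on the disk is \emph{Oxtoby-Ulam}
if it has full support, has no atoms, and vanishes on the boundary.

Let $g$ be a continuous surjection of a compact metric space~$X$, and let $\mu$
be $g$-invariant. A point $x$ is \emph{regular} for $\mu$ if
$\frac1n\sum_{k=0}^{n-1}\delta_{g^k(x)}\to\mu$. The regular points form a Borel
set, which contains $x$ if and only if it contains $g(x)$. We call $\mu$
\emph{physical} relative to a measure $\rho$ if this set has positive
$\rho$-measure.

\subsection{Inverse limits}
The \emph{inverse limit} $\hX=\varprojlim(X,g)\subset X^\N$ is the compact
space of \emph{threads} $\bx=\thr{x_0,x_1,\dots}$ satisfying $g(x_{n+1})=x_n$
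for all~$n$. It carries the surjective projections $\pi_n(\bx)=x_n$ and the
\emph{natural extension}, which is the homeomorphism
$\hg(\bx)=\thr{g(x_0),x_0,x_1,\dots}$. This is transitive if and only if $g$
is. We scale $X$ to have diameter at most~$1$ and put
$d(\bx,\by)=\sum_n 2^{-n}d(x_n,y_n)$, so that the fibers of $\pi_n$ have
diameter at most $2^{-n}$.

If $\mu$ is $g$-invariant then, by Kolmogorov's extension theorem, exactly one
measure $\hmu$ on $\hX$ satisfies $(\pi_n)_*\hmu=\mu$ for every~$n$. This
\emph{induced measure} is $\hg$-invariant, and is ergodic if $\mu$ is. Because
$\pi_0=\pi_n\circ\hg^{\,n}$,
\begin{equation}\label{eq:unique}
  \text{$\hmu$ is the only $\hg$-invariant measure which $\pi_0$ sends to
  $\mu$.}
\end{equation}

A continuous family $\{g_t\}_{t\in K}$ of surjections of~$X$, with $K\subset\R$
compact, has a \emph{fat map} $(x,t)\mapsto(g_t(x),t)$ of $X\times K$. We
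identify its inverse limit with the subspace of $X^\N\times K$ consisting of
the pairs $(\bx,t)$ with $\bx\in\varprojlim(X,g_t)$.

\subsection{Tent maps}\label{sec:tent}
Let $I=[-1,1]$. For $t\in[1,2]$, the \emph{core tent map} of slope $t$ is the
surjection $f_t\colon I\to I$ given by
\[
  f_t(x)=\min\bigl(t(x-1)+3,\ t(1-x)-1\bigr),
\]
and we write $\hI_t=\varprojlim(I,f_t)$. As in~\cite{stab}, we start from the
following result of~\cite{AP}.

\begin{theorem}[Alves and Pumari\~no]\label{thm:AP}
For each $t\in(1,2]$ the map $f_t$ has a unique acim $\mu_t$, and
$t\mapsto\mu_t$ is weakly continuous on $(1,2]$.
\end{theorem}

Being unique, $\mu_t$ is ergodic. We also need the classical fact that
\begin{equation}\label{eq:ae}
  \text{Lebesgue almost every point of $I$ is regular for $\mu_t$.}
\end{equation}
Indeed, by a theorem of Lasota and Yorke \cite[Theorem~1]{LY}, the averages
$\frac1n\sum_{k<n}(f_t^k)_*m$ of any absolutely continuous measure $m$ converge
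in total variation to an acim, which must be~$\mu_t$. If such an $m$ were
carried by the non-regular points then so would $\mu_t$ be, contradicting
Birkhoff's theorem.

\section{Weak continuity on the inverse limits}

In the next two statements $g$ is a continuous surjection of a compact metric
space $X$, and $\mu$ is a $g$-invariant measure.

\begin{lemma}\label{lem:limit}
Let $\sigma_i$ be measures on $\hX$ such that $\hg_*\sigma_i-\sigma_i\to0$ and
$(\pi_0)_*\sigma_i\to\mu$. Then $\sigma_i\to\hmu$.
\end{lemma}

\begin{proof}
Any limit of a subsequence is $\hg$-invariant and projects to $\mu$, so it
equals $\hmu$ by~\eqref{eq:unique}. The result follows because the space of
measures on $\hX$ is compact.
\end{proof}

We use the lemma twice. The first application is the part of the theorem
of~\cite{KRS} which we need.

\begin{corollary}\label{cor:regular}
If $\bx\in\hX$ and $x_0$ is regular for $\mu$, then $\bx$ is regular
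for~$\hmu$.
\end{corollary}

\begin{proof}
Apply the lemma to $\sigma_n=\frac1n\sum_{k<n}\delta_{\hg^k(\bx)}$, for which
$\hg_*\sigma_n-\sigma_n=\frac1n(\delta_{\hg^n(\bx)}-\delta_\bx)$.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $J\subset(1,2]$, and let $\{q_t\colon\hI_t\to Y\}_{t\in J}$ be maps into a
compact metric space such that $q(\bx,t)=q_t(\bx)$ is jointly continuous. Then
$t\mapsto(q_t)_*\hmu_t$ is weakly continuous on~$J$.
\end{theorem}

\begin{proof}
Let $t_i\to t$ in $J$, and let $F$ be the fat map of the tent maps over the
compact set $K=\{t,t_1,t_2,\dots\}$. The measures
$\hmu_{t_i}\times\delta_{t_i}$ are $\hF$-invariant, and their projections
$\mu_{t_i}\times\delta_{t_i}$ converge to $\mu_t\times\delta_t$ by
Theorem~\ref{thm:AP}. By Lemma~\ref{lem:limit} they converge to the measure
induced by $\mu_t\times\delta_t$, which is $\hmu_t\times\delta_t$. Now push
forward by~$q$.
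\end{proof}

\section{An explicit Barge-Martin family}

\subsection{The near-homeomorphisms}
Let $D$ be the closed unit disk, and $\lambda$ its normalized Lebesgue measure.
We identify $\R^2$ with the interior of $D$ by the diffeomorphism
$z\mapsto z/\sqrt{1+|z|^2}$, which respects Lebesgue null sets. Thus
$\partial D$ is the circle of directions at infinity. We regard $I$ as the
segment $I\times\{0\}$ of~$\R^2$.

Let $r(x)=\max(-1,\min(x,1))$ be the retraction of $\R$ onto~$I$. For
$t\in[1,2]$ and $a\in[1/2,1]$, define
\[
  G_{t,a}(x,y)=\left(f_t(r(x))-\frac y2,\ \frac{x-r(ax)}2\right),
  \qquad H_t=G_{t,1}.
\]
These maps differ from $(x,y)\mapsto(-y/2,x/2)$ by a uniformly bounded amount.
They therefore extend to~$D$, jointly continuously in the point and the
parameters, by a quarter turn of $\partial D$. They have three properties.

\begin{enumerate}
\item[(a)] \emph{If $a<1$, then $G_{t,a}$ is a homeomorphism of $D$.} In this
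case $x\mapsto x-r(ax)$ is a bijection of~$\R$, so that
$G_{t,a}(x,y)=(x',y')$ can be solved uniquely, first for $x$ and then for~$y$.

\item[(b)] \emph{$G_{t,a}=H_t$ on $E=\partial D\cup\{(x,y):|x|\ge2\}$.} This is
because $r(ax)=r(x)$ when $|x|\ge2$.

\item[(c)] \emph{$H_t|_I=f_t$, and $\dist(H_t(z),I)\le\frac12\dist(z,I)$ for
$z\in\R^2$, in the Euclidean metric.} Indeed, $H_t(x,y)$ differs from the point
$f_t(r(x))$ of $I$ by the vector $\frac12(-y,\,x-r(x))$, whose length is
$\frac12\dist((x,y),I)$.
\end{enumerate}

Let $G_a$ and $H=G_1$ be the fat maps of these families on $\Pi=D\times[1,2]$.
As $a\to1$, the homeomorphisms $G_a$ converge uniformly to~$H$, which is
therefore surjective. Write $\hPi=\varprojlim(\Pi,H)$ and
$\hD_t=\varprojlim(D,H_t)$. By~(c) we have $\hI_t\subset\hD_t$ and
$\hH_t|_{\hI_t}=\hf_t$. By~\eqref{eq:unique}, the induced measure $\hmu_t$ is
the same whether we view $\mu_t$ as invariant under $f_t$ or under~$H_t$.

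\subsection{The disk homeomorphisms}
We include the proof of Brown's theorem, since we need the form of the
homeomorphism which it provides.

\begin{lemma}[Brown]\label{lem:brown}
There are $a_1,a_2,\ldots\in[1/2,1)$ such that, writing
$\Gamma_n=G_{a_1}\circ\dots\circ G_{a_n}$, the maps $k_n=\Gamma_n\circ\pi_n$
converge uniformly to a homeomorphism $h\colon\hPi\to\Pi$.
\end{lemma}

\begin{proof}
Set $a_1=1/2$ and $\varepsilon_0=1$, and suppose that $a_1,\dots,a_n$ and
$\varepsilon_{n-1}$ have been chosen. By~(a), $k_n$ is surjective and has the
same fibers as $\pi_n$, of diameter at most $2^{-n}<1/n$. By compactness there
is $\varepsilon_n\in(0,\varepsilon_{n-1}/2]$ such that
\[
  d(\bu,\bv)\ge1/n\implies d(k_n(\bu),k_n(\bv))\ge3\varepsilon_n.
\]
Now $k_n=\Gamma_n\circ H\circ\pi_{n+1}$ and
$k_{n+1}=\Gamma_n\circ G_{a_{n+1}}\circ\pi_{n+1}$. Since $\Gamma_n$ is
uniformly continuous, we can choose $a_{n+1}$ so close to $1$ that these two
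maps are uniformly within $\varepsilon_n/2$.

The $k_n$ then converge uniformly to a continuous surjection $h$, which is
within $\varepsilon_n$ of $k_n$ for each~$n$. If $d(\bu,\bv)\ge1/n$ then
$d(h(\bu),h(\bv))\ge\varepsilon_n$, so $h$ is also injective.
\end{proof}

Each $k_n$ preserves the parameter, so $h(\bz,t)=(h_t(\bz),t)$ for
homeomorphisms $h_t\colon\hD_t\to D$. If $z_n\in E$ for all $n\ge1$, then (b)
gives $k_n(\bz,t)=(z_0,t)$ for every~$n$. Hence
\begin{equation}\label{eq:fixed}
  h_t(\bz)=z_0\quad\text{whenever $\bz\in\hD_t$ has $z_n\in E$ for all
  $n\ge1$.}
\end{equation}
We define
\[
  \Phi_t=h_t\circ\hH_t\circ h_t^{-1},\qquad \Lambda_t=h_t(\hI_t),
  \qquad\text{and, for $t>1$,}\quad \nu_t=(h_t)_*\hmu_t.
\]

\begin{theorem}\label{thm:top}
The homeomorphisms $\Phi_t$ and the sets $\Lambda_t$ satisfy the first
paragraph of Theorem~\ref{introthm}.
\end{theorem}

\begin{proof}
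The family is continuous because its fat map is $h\circ\hH\circ h^{-1}$, and
$h_t$ conjugates $\hf_t$ to $\Phi_t|_{\Lambda_t}$. The sets
$k_n(\hI_t\times\{t\})=\Gamma_n(I\times\{t\})$ are Hausdorff continuous in $t$
and converge to $\Lambda_t\times\{t\}$ uniformly in~$t$, so $\Lambda_t$ is
Hausdorff continuous.

A thread with $z_0\in\partial D$ lies entirely in $\partial D$, so by
\eqref{eq:fixed} these threads are mapped onto $\partial D$ by~$h_t$. The
interior of $D$ therefore corresponds to the threads with $z_0\in\R^2$, and any
compact set of these lies in one of the compact neighborhoods
\[
  N_R=\{\bz\in\hD_t: z_0\in\R^2,\ \dist(z_0,I)\le R\},\qquad R>0,
\]
of $\hI_t$. By~(c), $\hH_t(N_R)\subset N_{R/2}$. Hence the sets $\hH_t^n(N_R)$
decrease to a set which contains $\hI_t$, is invariant under $\hH_t^{-1}$, and
lies in $\pi_0^{-1}(I)$. Such a set is equal to~$\hI_t$. Thus $\Lambda_t$ lies
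in the interior of~$D$ and attracts every compact subset of the interior
uniformly: it is a global attractor.
\end{proof}

\section{Physical measures}

Let $Q$ be the square $[0,1/2]\times[1/2,1]\subset\R^2$.

\begin{theorem}\label{thm:phys}
For every $t\in(1,2]$, Lebesgue almost every point of $Q$ is regular for
$\nu_t$ under~$\Phi_t$.
\end{theorem}

\begin{proof}
If $(x,y)\in Q$ then $-1/2\le f_t(x)\le 1$, so that $H_t(x,y)$ is the point
$f_t(x)-y/2$ of~$I$. By \eqref{eq:ae} and Fubini's theorem, almost every point
of $Q$ is therefore regular for $\mu_t$ under~$H_t$. Let $z$ be such a point.

On $\{y\ne0\}$, the map $H_t$ has the right inverse
\[
  B(x,y)=\bigl(2y+\omega,\ 2f_t(\omega)-2x\bigr),
  \qquad\text{where }\omega=y/|y|.
\]
Let $W=\{(x,y):|x|\ge2,\ |y|\ge2\}\subset E$. Then $B(Q)\subset W$ because
$f_t(1)=-1$, and $B(W)\subset W$ because $|f_t|\le1$. So
$\bz=\thr{z,B(z),B^2(z),\dots}$ is a thread, and $h_t(\bz)=z$
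by~\eqref{eq:fixed}. By Corollary~\ref{cor:regular}, $\bz$ is regular for
$\hmu_t$ under $\hH_t$. Hence $z=h_t(\bz)$ is regular for $\nu_t$
under~$\Phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm}]
The first paragraph is Theorem~\ref{thm:top}. The measures $\nu_t$ are
invariant and ergodic because the $\hmu_t$ are. They are weakly continuous by
Theorem~\ref{thm:weak} with $q_t=h_t|_{\hI_t}$. By Theorem~\ref{thm:phys} they
are physical relative to the constant family of Oxtoby-Ulam measures
$\rho_t=\lambda$.
\end{proof}

\section{Application to other families of homeomorphisms}

\subsection{Disk homeomorphisms defined by unwrappings}
We chose our near-homeomorphisms so as to reach Lebesgue measure. The
conclusions of~\cite{stab} follow just as quickly for the families considered
there, of which we need only the following description.

There is a disk $D'\supset I$ with coordinates $(\theta,s)\in S^1\times[0,1]$,
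unique for $s<1$, in which $(\theta,1)$ is the point $\cos\theta$ of~$I$. There
is a continuous family of surjections $H'_t\colon D'\to D'$ extending the
$f_t$, and there are homeomorphisms $h'_t\colon\varprojlim(D',H'_t)\to D$,
jointly continuous in the thread and in~$t$, provided by~\cite{family}. The
disk homeomorphism $\Phi'_t$ is the conjugate by $h'_t$ of the natural
extension of $H'_t$, and $\nu'_t=(h'_t)_*\hmu_t$. For the results on physical
measures, the unwrapping is chosen in \cite[Section~5.3]{stab} so that
\begin{equation}\label{eq:collar}
  H'_t(\theta,s)=(\theta,\min(2s,1))\qquad\text{for }s\le3/4.
\end{equation}

\begin{theorem}
The measures $\nu'_t$ are weakly continuous. If \eqref{eq:collar} holds, they
are physical relative to a weakly continuous family of Oxtoby-Ulam measures.
\end{theorem}

\begin{proof}
The first statement is a case of Theorem~\ref{thm:weak}. For the second, let
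$m$ be the normalization of $d\theta\,ds$ on $A=S^1\times(1/2,3/4)$, and put
\[
  e_t(\theta,s)=
  h'_t\bigl(\thr{(\theta,s),(\theta,s/2),(\theta,s/4),\dots}\bigr),
  \qquad \rho_t=\tfrac12\bigl(\lambda+(e_t)_*m\bigr).
\]
The map $e_t\colon A\to D$ is continuous and injective, so its image avoids
$\partial D$ by invariance of domain, and $\rho_t$ is Oxtoby-Ulam. Since
$e_t(\theta,s)$ is continuous in~$t$, so is $\rho_t$, by bounded convergence.
Finally, $H'_t(\theta,s)=\cos\theta$ on~$A$. By \eqref{eq:ae} and
Corollary~\ref{cor:regular}, $e_t(\theta,s)$ is regular for $\nu'_t$ for
$m$-almost every $(\theta,s)$. The regular points, even those outside the
attractor, therefore have $\rho_t$-measure at least~$1/2$.
\end{proof}

\subsection{Sphere homeomorphisms}
For $t\in(\sqrt2,2]$, transitive sphere homeomorphisms $\chi_t$ are constructed
in~\cite{prime} as factors of $\hf_t$. The semi-conjugacies
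$g_t\colon\hI_t\to S^2$ are jointly continuous in the thread and the parameter
(see \cite[Section~5.4]{prime}, as recalled in \cite[Section~7]{stab}). Taking
$q_t=g_t$ in Theorem~\ref{thm:weak} shows that the $\chi_t$-invariant measures
$(g_t)_*\hmu_t$ are weakly continuous, which is the final theorem
of~\cite{stab}.

\begin{thebibliography}{99}

\bibitem{AP} J.~F. Alves and A.~Pumari\~no, \emph{Entropy formula and
continuity of entropy for piecewise expanding maps}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{38} (2021), 91--108; arXiv:1806.01095.

\bibitem{ancel} F.~D. Ancel, \emph{An alternative proof of M.~Brown's theorem
on inverse sequences of near homeomorphisms}, Geometric topology and shape
theory, Lecture Notes in Math., vol.~1283, Springer, 1987.

\bibitem{BM} M.~Barge and J.~Martin, \emph{The construction of global
attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

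\bibitem{family} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Inverse limits
as attractors in parameterized families}, Bull. Lond. Math. Soc. \textbf{45}
(2013), 1075--1085; arXiv:1205.5660.

\bibitem{stab} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Statistical
stability for Barge-Martin attractors derived from tent maps}, Discrete Contin.
Dyn. Syst. \textbf{40} (2020), 2903--2915; arXiv:1812.00453.

\bibitem{prime} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Natural
extensions of unimodal maps: virtual sphere homeomorphisms and prime ends of
basin boundaries}, Geom. Topol. \textbf{25} (2021), 111--228.

\bibitem{brown} M.~Brown, \emph{Some applications of an approximation theorem
for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{BB} K.~M. Brucks and H.~Bruin, \emph{Topics from one-dimensional
dynamics}, London Math. Soc. Student Texts, vol.~62, Cambridge University
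Press, 2004.

\bibitem{CO} J.~\v{C}in\v{c} and P.~Oprocha, \emph{Parametrized family of
pseudo-arc attractors: physical measures and prime end rotations}, Proc. Lond.
Math. Soc. \textbf{125} (2022), 318--357; arXiv:2107.10347.

\bibitem{KRS} J.~Kennedy, B.~E. Raines, and D.~R. Stockman, \emph{Basins of
measures on inverse limit spaces for the induced homeomorphism}, Ergodic Theory
Dynam. Systems \textbf{30} (2010), 1119--1130.

\bibitem{LY} A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant
measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc.
\textbf{186} (1973), 481--488.

\end{thebibliography}

\end{document}
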